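\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[myheadings]{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\HF}{HF}

\title[Hilbert functions of Gorenstein monomial curves]{Gorenstein non-complete intersection monomial curves in four-space have non-decreasing Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D40, 13H10, 13A30, 20M14}
\keywords{Numerical semigroup, Hilbert function, symmetric semigroup, Rossi's problem, tangent cone, shifted family}

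\begin{document}

\begin{abstract}
We prove that every four-generated symmetric numerical semigroup that is not a complete intersection has non-decreasing Hilbert function. This settles Rossi's problem for Gorenstein non-complete intersection monomial curves in $\mathbb A^4$, with no assumption on the tangent cone. The main tool is a criterion, valid for all four-generated semigroups, that compares two consecutive values of the Hilbert function through lengths of factorizations. It also reduces the complete intersection case to one explicit class, and it shows that $\langle n,n+r_1,n+r_2,n+r_3\rangle$ has non-decreasing Hilbert function for $n\geq 2(r_3-r_2)^2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a numerical semigroup, let $\Bbbk$ be a field, and let $\mathfrak m$ be the maximal ideal of the ring $\Bbbk[[H]]$. The Hilbert function of $H$ is $\HF(c)=\dim_\Bbbk \mathfrak m^c/\mathfrak m^{c+1}$. It is non-decreasing when the tangent cone $\bigoplus_c \mathfrak m^c/\mathfrak m^{c+1}$ is Cohen-Macaulay, but in general it may drop, as Herzog and Waldi discovered in \cite{HW}. Sally conjectured that this cannot happen in small embedding dimension, and Elias proved the following.

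\medskip

\noindent{\bf Theorem} (Elias, \cite{E}) A one-dimensional equicharacteristic Cohen-Macaulay local ring of embedding dimension at most three has non-decreasing Hilbert function.

\medskip

Rossi asked in \cite[Problem 4.9]{R} whether the same conclusion holds for one-dimensional Gorenstein local rings. The ring $\Bbbk[[H]]$ is Gorenstein exactly when $H$ is symmetric \cite{Ku}, and Oneto, Strazzanti, and Tamone \cite{OST} found symmetric semigroups with many generators for which the answer is negative.

Much of the work on Rossi's problem concerns the first case beyond Elias' theorem, that of symmetric semigroups with four generators. By a theorem of Bresinsky \cite{B}, such a semigroup either is a complete intersection or has exactly five minimal relations. In the second case, Arslan and Mete \cite{AM} gave a positive answer under arithmetic conditions that make the tangent cone Cohen-Macaulay. Further four-generated families were treated in \cite{PT,ASS,AKN}, and criteria for the Cohen-Macaulayness of the tangent cone were given in \cite{AKN,K}. The case where the tangent cone is not Cohen-Macaulay is recorded as open in \cite{S1}. For related results on pseudo-symmetric semigroups, obtained by computing standard bases, see \cite{S1,S2}.

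Our main result solves the problem for all the semigroups with five relations.

\medskip

\noindent{\bf Theorem \ref{main}.} If $H$ is a symmetric numerical semigroup of embedding dimension four that is not a complete intersection, then its Hilbert function is non-decreasing.

\medskip

The strategy has some resemblance to the work of Stamate and Strazzanti \cite{SS} on the shifted semigroups $M_n=\langle n,n+r_1,\dots,n+r_k\rangle$, which builds on \cite{OP}. They compare $M_n$ with $M_{n+r_k}$ by transporting factorizations. The extreme generators restrict the possible lengths, the elements are separated into two classes by a threshold, and copies of a generator are added to reach the required length. We compare two consecutive levels of a single semigroup. Here copies of generators are removed rather than added, and no large shift is needed.

The starting point is the known formula $\HF(c)-\HF(c-1)=|C_c|-|D_c|$, where $C_c$ and $D_c$ are two finite sets defined by means of the multiplicity of $H$, see \cite{PT,CJZ}. D'Anna, Di Marca, and Micale \cite{DDM} showed, by shortening factorizations, that $D_c$ embeds into $C_c$ when $|D_c|\leq c+1$. In Theorem \ref{criterion} we refine their result in two ways for four-generated semigroups. We cut $D_c$ into layers according to the coefficient of the largest generator, and we need a bound only on each layer. We also replace the multiplicity by any generator other than the largest one. Theorem \ref{main} is proved by choosing this generator according to the relations of $H$.

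We do not settle the complete intersection case entirely. Corollary \ref{reduction} shows that a four-generated symmetric counterexample to Rossi's problem would have to be an extension of a three-generated complete intersection whose tangent cone is not Cohen-Macaulay.

In the last section we drop the symmetry assumption and turn to shifted families with $k=3$. The tangent cone of $M_n$ is Cohen-Macaulay for $n\gg0$ by \cite{HS}, and the asymptotic descriptions in \cite{OP,SS} require $n>r_3^2$. In Corollary \ref{shifted} we prove that the Hilbert function is non-decreasing for $n\geq 2(r_3-r_2)^2$, a bound that depends only on the gap between the two largest generators. If $(r_3-r_2)^2\leq 2r_3$, the conclusion holds for every member of the family.

\section{Preliminaries}

A {\it numerical semigroup} is a submonoid $H$ of $\N$ with finite complement, and its {\it embedding dimension} is the number of its minimal generators. It is {\it symmetric} if there is an integer $F$ such that, for every $s\in\Z$, exactly one of $s$ and $F-s$ belongs to $H$. We refer to \cite{RG} for the basic theory.

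\begin{notation}\label{nota}\rm
We keep the following conventions in the whole paper.
\begin{itemize}[leftmargin=*]
\item $H$ is minimally generated by $n_1,n_2,n_3,n_4$, and $n_4$ is the largest generator. Unless stated otherwise, no order is assumed among $n_1,n_2,n_3$.
\item A monomial $m=x_1^{e_1}x_2^{e_2}x_3^{e_3}x_4^{e_4}$ has {\it degree} $\deg m=\sum e_in_i$ and {\it length} $|m|=\sum e_i$. We call it a {\it factorization} of $\deg m$. It {\it involves} $x_i$ if $e_i>0$.
\item The defining ideal $I_H\subseteq\Bbbk[x_1,\dots,x_4]$ is generated by the differences of monomials of the same degree. We say that $H$ is a {\it complete intersection} if $I_H$ has three generators.
\item For $s\in H$, $\ord(s)$ is the largest length of a factorization of $s$. For $s\in\Z\setminus H$ we set $\ord(s)=-\infty$. Thus $\HF(c)$ is the number of elements of order $c$.
\item $\prec$ is the monomial order that compares lengths first and breaks ties lexicographically. A monomial is {\it standard} if it is the largest factorization of its degree with respect to $\prec$.
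\end{itemize}
\end{notation}

The facts below are well known and will often be used without mention.

\begin{remark}\label{facts}\rm
(1) Each $s\in H$ has exactly one standard factorization, and its length is $\ord(s)$. A divisor of a standard monomial is standard, because $u\prec u'$ implies $uv\prec u'v$.

(2) If $e>0$ and $x_4^e$ has the same degree as a monomial $u$ in $x_1,x_2,x_3$, then $|u|>e$. Hence $x_4^e\prec u$.

(3) Suppose that $I_H$ is generated by the binomials $u_i-v_i$. A {\it move} replaces a divisor $u_i$ of a monomial by $v_i$, or a divisor $v_i$ by $u_i$. Any two factorizations of the same element are joined by a sequence of moves, see \cite{RG}.

(4) A numerical semigroup with smallest generator $n$ has Cohen-Macaulay tangent cone if and only if $\ord(s+n)=\ord(s)+1$ for all its elements $s$, see \cite{G}. This always holds in embedding dimension two, where the tangent cone is a hypersurface.
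\end{remark}

We will need Bresinsky's description of the defining ideal, which is also recalled in the introduction of \cite{K}. We name the exponents so as to display its cyclic symmetry.

\begin{theorem}{\rm (Bresinsky \cite[Theorem 3]{B})}\label{Bresinsky}
If $H$ is symmetric and is not a complete intersection, then, after renumbering the generators, there are positive integers $a_1,\dots,a_4,b_1,\dots,b_4$ such that $I_H$ is generated by
\begin{gather*}
f_1=x_1^{a_1+b_1}-x_3^{b_3}x_4^{a_4},\qquad
f_2=x_2^{a_2+b_2}-x_4^{b_4}x_1^{a_1},\qquad
f_3=x_3^{a_3+b_3}-x_1^{b_1}x_2^{a_2},\\
f_4=x_4^{a_4+b_4}-x_2^{b_2}x_3^{a_3},\qquad
f_5=x_1^{a_1}x_3^{a_3}-x_2^{a_2}x_4^{a_4}.
\end{gather*}
\end{theorem}

A cyclic permutation of the indices permutes $f_1,\dots,f_4$ and preserves $f_5$ up to sign. Therefore the numbering in Theorem \ref{Bresinsky} can be chosen so that $n_4$ is the largest generator, in agreement with Notation \ref{nota}.

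\section{Consecutive values of the Hilbert function}

In this section $H$ need not be symmetric. We fix an integer $c\geq1$ and an index $g\in\{1,2,3\}$, and we write $\{1,2,3\}=\{g,p,q\}$.

\begin{definition}
We set
\begin{align*}
C_c(g)&=\{s\in H\mid \ord(s)=c \text{ and } \ord(s-n_g)<c-1\},\\
D_c(g)&=\{s\in H\mid \ord(s)>c \text{ and } \ord(s-n_g)=c-1\}.
\end{align*}
For $t\in\N$, the {\rm layer} $L_t=L_t(c,g)$ is the set of standard monomials whose degree is in $D_c(g)$ and whose $x_4$-exponent is $t$.
\end{definition}

When $n_g$ is the multiplicity, these are the sets of \cite{PT,CJZ,DDM}, with $D_c$ translated by $n_g$. Note that $C_c(g)$ contains all the elements of order $c$ of the Ap\'ery set $\{s\in H\mid s-n_g\notin H\}$.

\begin{lemma}\label{basic}
The following statements hold.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item $\HF(c)-\HF(c-1)=|C_c(g)|-|D_c(g)|$.
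\item Every $s\in D_c(g)$ has a factorization involving $x_g$, and all such factorizations have length at most $c$. In particular, the elements of $L_t$ have the form $x_p^ix_q^jx_4^t$ with $i+j>c-t$.
\item If $m\in L_t$ and $u$ is a divisor of $m$ of length $c$, then $\deg u\in C_c(g)$.
\item No element of $L_t$ divides another one. Hence the elements of $L_t$ have pairwise distinct $x_p$-exponents and pairwise distinct $x_q$-exponents.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\HF(c-1)$ elements $s$ with $\ord(s-n_g)=c-1$, and all of them have order at least $c$. Those of larger order form $D_c(g)$, and the others are exactly the elements of order $c$ outside $C_c(g)$. This proves (1). Statement (2) follows directly from the definition of $D_c(g)$.

Now let $m\in L_t$ and let $u$ be a proper divisor of $m$. Then
\[
\ord(\deg u-n_g)+|m/u|\leq \ord(\deg m-n_g)=c-1,
\]
so $\ord(\deg u-n_g)<c-1$. Thus $\deg u\notin D_c(g)$, which gives (4). Since $u$ is standard, $\deg u$ has order $|u|$, and (3) follows as well.
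\end{proof}

The next lemma is the reason for defining the layers by means of the largest generator.

\begin{lemma}\label{largest}
Let $m\in L_t$ and let $m^*$ be a factorization of $\deg m$ with $|m^*|\leq c$. If $x_p^e$ divides both $m$ and $m^*$, then $e<c-t$. In particular, $L_t=\emptyset$ for $t\geq c$.
\end{lemma}

\begin{proof}
Write $m=x_p^ex_4^tu$. We have
\[
tn_4+\deg u=\deg(m^*/x_p^e)\leq (c-e)n_4.
\]
If $t\geq c-e$, this forces $t=c-e$ and $u=1$, so that $|m|=c$, a contradiction. For the last assertion, take $e=0$ and use Lemma \ref{basic}.(2).
\end{proof}

\begin{theorem}\label{criterion}
Let $c\geq1$. Assume that there is $g\in\{1,2,3\}$ such that
\[
|L_t(c,g)|\leq c-t+1\qquad\text{for every } t=0,\dots,c-1.
\]
Then $\HF(c-1)\leq\HF(c)$.
\end{theorem}

\begin{proof}
Fix $t<c$ and set $d=c-t$ and $r=|L_t|\leq d+1$. By Lemma \ref{basic}, the elements of $L_t$ can be listed as $x_p^{i_k}x_q^{j_k}x_4^t$, $k=1,\dots,r$, with
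\begin{equation}\label{staircase}
i_1<\dots<i_r,\qquad j_1>\dots>j_r,\qquad i_k+j_k>d.
\end{equation}
Define $e_k=\min\{i_k,\ d-r+k\}$. Both entries increase strictly with $k$, and $r\leq d+1$, hence $0\leq e_1<\dots<e_r\leq d$. Since $j_k\geq r-k$, we also have
\[
d-e_k=\max\{d-i_k,\ r-k\}\leq j_k.
\]
Therefore $x_p^{e_k}x_q^{d-e_k}x_4^t$ is a divisor of length $c$ of the $k$-th element of $L_t$.

As $t$ and $k$ vary, these divisors are pairwise distinct. They are standard, so their degrees are distinct too, and these degrees lie in $C_c(g)$ by Lemma \ref{basic}.(3). By Lemma \ref{largest}, the layers with $t<c$ account for all of $D_c(g)$. Thus $|D_c(g)|\leq|C_c(g)|$, and we conclude by Lemma \ref{basic}.(1).
\end{proof}

\section{Symmetric semigroups with five relations}

To estimate a layer, we start from one of its monomials and follow a sequence of moves until $x_g$ appears. Lemma \ref{basic}.(2) bounds the length of the resulting factorization, and this in turn bounds one exponent of the original monomial.

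\begin{theorem}\label{main}
If $H$ is a symmetric numerical semigroup of embedding dimension four that is not a complete intersection, then its Hilbert function is non-decreasing.
\end{theorem}

\begin{proof}
We use the binomials of Theorem \ref{Bresinsky}, with $n_4$ the largest generator. By Remark \ref{facts}.(2),
\begin{equation}\label{top}
x_4^{a_4+b_4}\prec x_2^{b_2}x_3^{a_3},
\end{equation}
so every nonempty layer $L_t$ has $t<a_4+b_4$. Fix $c\geq1$. We distinguish three cases, and in each of them we choose an index $g$ that satisfies the hypothesis of Theorem \ref{criterion}. Throughout, $L_t$ is a nonempty layer and $d=c-t$.

\medskip

{\bf Case 1: $x_1^{b_1}x_2^{a_2}\prec x_3^{a_3+b_3}$.} We take $g=3$ and assume by contradiction that $|L_t|\geq d+2$. Every $m=x_1^ix_2^jx_4^t\in L_t$ is standard, so $i<b_1$ or $j<a_2$. By Lemma \ref{basic}.(4), it follows that
\begin{equation}\label{long}
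d+2\leq |L_t|\leq b_1+a_2\leq a_3+b_3.
\end{equation}

Fix $m=x_1^ix_2^jx_4^t\in L_t$. The only binomial not involving $x_3$ is $f_2$, and the monomials obtained from $m$ by moves along $f_2$ are those among
\[
m_k=x_1^{\,i+ka_1}\,x_2^{\,j-k(a_2+b_2)}\,x_4^{\,t+kb_4},\qquad k\in\Z,
\]
that have nonnegative exponents. We claim that $m$ satisfies at least one of the following conditions:
\begin{enumerate}[leftmargin=3em]
\item[(A)] $i\geq a_1+b_1$;
\item[(B)] for some $k\geq0$, $m_k$ is a monomial divisible by $x_2^{a_2}x_4^{a_4}$.
\end{enumerate}

Consider a sequence of moves from $m$ to a factorization involving $x_3$. The last monomial before the first appearance of $x_3$ is some $m_k$, and it is divisible by one of
\begin{equation}\label{four}
x_1^{a_1+b_1},\qquad x_1^{b_1}x_2^{a_2},\qquad x_4^{a_4+b_4},\qquad x_2^{a_2}x_4^{a_4}.
\end{equation}

$\bullet$ \ Let $k<0$. The $x_4$-exponent of $m_k$ is at most $t-b_4<a_4$, which excludes the last two monomials in (\ref{four}). Hence $i+ka_1\geq b_1$, and (A) holds.

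\smallskip

$\bullet$ \ Let $k=0$. The second and third monomials in (\ref{four}) are not standard, so they do not divide $m$. Hence (A) or (B) holds.

\smallskip

$\bullet$ \ Let $k>0$. If the fourth monomial in (\ref{four}) divides $m_k$, then (B) holds. If the third one does, then the fourth one divides $m_{k-1}$, and again (B) holds. If the first one does, then the second one divides $m_{k-1}$. So it remains to exclude that $x_1^{b_1}x_2^{a_2}$ divides a monomial $m_\ell$ with $\ell\geq0$. In that event, a move along $f_3$ would give a factorization divisible by $x_3^{a_3+b_3}x_4^t$. By (\ref{long}) its length would be at least $c+2$, against Lemma \ref{basic}.(2). The claim is proved.

\smallskip

If $m$ satisfies (A), a move along $f_1$ gives the factorization $x_1^{\,i-a_1-b_1}x_2^jx_3^{b_3}x_4^{t+a_4}$. It involves $x_3$, so its length is at most $c$, and therefore
\begin{equation}\label{boundA}
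j\leq d-b_3-a_4.
\end{equation}
If $m$ satisfies (B), a move along $f_5$ applied to $m_k$ gives a factorization $m^*$ whose exponents of $x_1$, $x_3$, and $x_4$ are $i+(k+1)a_1$, $a_3$, and $t+kb_4-a_4$. Again $|m^*|\leq c$. As $k\geq0$, we obtain
\begin{equation}\label{boundB}
i\leq d-a_1-a_3+a_4.
\end{equation}
Moreover, $x_1^i$ divides $m^*$, so in this case we also have $i<d$ by Lemma \ref{largest}.

We now count the elements of $L_t$ by means of Lemma \ref{basic}.(4). If all of them satisfy (A), or all of them satisfy (B), then $|L_t|\leq d$. Otherwise both conditions occur, so the right-hand sides of (\ref{boundA}) and (\ref{boundB}) are nonnegative, and
\[
|L_t|\leq (d-b_3-a_4+1)+(d-a_1-a_3+a_4+1)=2d+2-(a_3+b_3)-a_1<d,
\]
where the last inequality follows from (\ref{long}). Either way, we contradict $|L_t|\geq d+2$.

\medskip

{\bf Case 2: $x_3^{a_3+b_3}\prec x_1^{b_1}x_2^{a_2}$ and $x_3^{b_3}x_4^{a_4}\prec x_1^{a_1+b_1}$.} We take $g=1$. Let $m=x_2^ix_3^jx_4^t\in L_t$, so that $j<a_3+b_3$. The only binomial not involving $x_1$ is $f_4$. Arguing as above, we find a monomial
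\[
m_k=x_2^{\,i-kb_2}\,x_3^{\,j-ka_3}\,x_4^{\,t+k(a_4+b_4)}
\]
that is divisible by one of
\[
x_3^{b_3}x_4^{a_4},\qquad x_3^{a_3+b_3},\qquad x_2^{a_2+b_2},\qquad x_2^{a_2}x_4^{a_4}.
\]
Here $k\geq0$, because $t<a_4+b_4$. The first two monomials in the list do not divide $m_k$: for $k=0$ because they are not standard, and for $k>0$ because $j-ka_3<b_3$. So one of the last two divides $m_k$. If $k>0$, this implies $i\geq a_2+b_2$. In any case, $m$ itself is divisible by $x_2^{a_2+b_2}$ or by $x_2^{a_2}x_4^{a_4}$.

A move along $f_2$ or $f_5$ then turns $m$ into a factorization that involves $x_1$ and is still divisible by $x_3^j$. Its length is at most $c$, so $j<d$ by Lemma \ref{largest}. Hence $|L_t|\leq d$.

\medskip

{\bf Case 3: $x_3^{a_3+b_3}\prec x_1^{b_1}x_2^{a_2}$ and $x_1^{a_1+b_1}\prec x_3^{b_3}x_4^{a_4}$.} We take $g=2$ and show that there is no nonempty layer. Multiplying the two inequalities and cancelling common factors, we get
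\[
x_1^{a_1}x_3^{a_3}\prec x_2^{a_2}x_4^{a_4}.
\]
Multiplying this by (\ref{top}) and cancelling again, we get $x_1^{a_1}x_4^{b_4}\prec x_2^{a_2+b_2}$. Thus none of
\begin{equation}\label{four2}
x_1^{a_1}x_4^{b_4},\qquad x_3^{a_3+b_3},\qquad x_4^{a_4+b_4},\qquad x_1^{a_1}x_3^{a_3}
\end{equation}
is standard.

Suppose that $m=x_1^ix_3^jx_4^t\in L_t$. Then $i<a_1+b_1$, $j<a_3+b_3$, and $t<a_4+b_4$. The only binomial not involving $x_2$ is $f_1$, so some monomial
\[
m_k=x_1^{\,i+k(a_1+b_1)}\,x_3^{\,j-kb_3}\,x_4^{\,t-ka_4},\qquad k\geq0,
\]
is divisible by one of the monomials in (\ref{four2}). This is impossible for $k=0$, since $m$ is standard. It is also impossible for $k>0$, since then $j-kb_3<a_3$ and $t-ka_4<b_4$.

\medskip

In all three cases, Theorem \ref{criterion} gives $\HF(c-1)\leq\HF(c)$.
\end{proof}

\begin{example}\rm
Let $(n_1,n_2,n_3,n_4)=(13,14,10,29)$. The semigroup $H$ is symmetric, and $I_H$ is generated by
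\[
x_1^3-x_3x_4,\quad x_2^3-x_1x_4,\quad x_3^4-x_1^2x_2,\quad x_4^2-x_2^2x_3^3,\quad x_1x_3^3-x_2x_4.
\]
The tangent cone is not Cohen-Macaulay, because $\ord(29)=1$ while $\ord(29+10)=3$. Since $x_1^2x_2\prec x_3^4$, we are in Case 1. For $c=2$ we have $D_2(3)=\{39\}$ and $C_2(3)=\{26,27,28\}$. The only nonempty layer is $L_0=\{x_1^3\}$, and the proof of Theorem \ref{criterion} sends $39=\deg x_1^3$ to $26=\deg x_1^2$. The values of the Hilbert function are $1,4,6,9,10,10,\dots$
\end{example}

\section{Complete intersections}

Let $\{1,2,3,4\}=A\sqcup B$ be a partition into nonempty sets, and let $H_A$ and $H_B$ be the submonoids generated by the corresponding $n_i$. Each of them is isomorphic to a numerical semigroup. We say that $H$ is a {\it gluing} of $H_A$ and $H_B$ if $I_H$ is generated by binomials in the variables of $A$, binomials in the variables of $B$, and one further binomial $u_A-u_B$, where $u_A$ and $u_B$ are monomials in the variables of $A$ and of $B$, respectively. Delorme \cite{D} proved that a complete intersection is always a gluing of two complete intersections.

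Hilbert functions of gluings, and especially of {\it extensions}, which are the gluings with $|B|=1$, were studied in \cite{AMS,ASS,JZ}. The next proposition overlaps with those works. We derive it from Theorem \ref{criterion} in order to isolate what is left of Rossi's problem.

\begin{proposition}\label{gluing}
Let $H$ be a gluing of $H_A$ and $H_B$. The Hilbert function of $H$ is non-decreasing in each of the following cases:
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item $|A\cap\{1,2,3\}|\geq2$ and the tangent cone of $H_A$ is Cohen-Macaulay;
\item $B=\{4\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We write every monomial as $m=m_Am_B$ according to the partition. By Remark \ref{facts}.(3), if $\deg m=\deg m'$, then $\deg m'_A-\deg m_A$ is a multiple of $\deg u_A$. Fix $c\geq1$.

(1) Let $n_g$ be the smallest generator of $H_A$, so that $g\neq4$, and choose $p\in A\setminus\{g,4\}$. By Remark \ref{facts}.(4), if $s-n_g\in H_A$, then some longest factorization of $s$ in $H_A$ involves $x_g$.

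Let $m\in L_t$. Then $\deg m_A-n_g\notin H_A$, since otherwise $\deg m$ would have a factorization involving $x_g$ of length at least $|m|>c$. Take a factorization $m'$ of $\deg m$ that involves $x_g$. We may assume that $m'_A$ is a longest factorization of its degree in $H_A$. We have $\deg m'_A=\deg m_A+k\deg u_A$ with $k>0$, because $k\leq0$ would give $\deg m_A-n_g\in H_A$. Hence $m^*=m_Au_A^km'_B$ is a factorization of $\deg m$, and $|m^*|\leq|m'|\leq c$. Since $m_A$ divides $m^*$, Lemma \ref{largest} shows that the $x_p$-exponent of $m$ is less than $c-t$. Therefore $|L_t|\leq c-t$.

(2) Let $u_B=x_4^\delta$. Let $n_p$ be the largest of $n_1,n_2,n_3$, and choose $g\in\{1,2,3\}\setminus\{p\}$. If $m\in L_t$, then $t<\delta$ by Remark \ref{facts}.(2). So every factorization of $\deg m$ has $x_4$-exponent $t+k\delta$ with $k\geq0$. Starting from one that involves $x_g$ and replacing $x_4^{k\delta}$ by $u_A^k$, we obtain a factorization that involves $x_g$ and has $x_4$-exponent $t$. Its length is at most $c$, so $\deg m-tn_4\leq(c-t)n_p$. Thus the $x_p$-exponent of $m$ is at most $c-t$, and $|L_t|\leq c-t+1$.

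In both cases Theorem \ref{criterion} applies.
\end{proof}

\begin{corollary}\label{reduction}
Let $H$ be a symmetric numerical semigroup of embedding dimension four. Its Hilbert function is non-decreasing, except possibly when $H$ is a gluing of $H_A$ and $H_B$, where $|A|=3$, $4\in A$, and $H_A$ is a complete intersection whose tangent cone is not Cohen-Macaulay.
\end{corollary}

\begin{proof}
By Theorem \ref{main} we may assume that $H$ is a complete intersection, hence a gluing of two complete intersections. If $|A|=|B|=2$, we name the two sets so that $4\in B$ and apply Proposition \ref{gluing}.(1). If $|A|=3$, Proposition \ref{gluing} covers the case $4\notin A$ and the case where the tangent cone of $H_A$ is Cohen-Macaulay.
\end{proof}

An instance of $H_A$ as in the corollary is $\langle 6,7,15\rangle$, up to isomorphism. Some of its extensions are treated in \cite{AMS}. We know neither a proof nor a counterexample for the remaining class as a whole.

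\begin{question}\rm
Is the Hilbert function non-decreasing for the complete intersections left open by Corollary \ref{reduction}? Is it non-decreasing for every numerical semigroup of embedding dimension four?
\end{question}

\section{Shifted families}

A layer that violates the bound of Theorem \ref{criterion} forces many monomials to be standard, whereas the Hilbert function never exceeds the multiplicity. This gives a numerical condition that applies to all four-generated semigroups.

\begin{proposition}\label{gap}
Assume $n_1<n_2<n_3<n_4$ and $n_4^2\geq 2n_1(n_4-n_3)^2$. Then the Hilbert function of $H$ is non-decreasing.
\end{proposition}

\begin{proof}
Suppose that $\HF(c)<\HF(c-1)$, and let $g\in\{1,2\}$. By Theorem \ref{criterion} there is $t<c$ such that $L_t(c,g)$ has at least $e_g+1$ elements, where $e_g=c-t+1$. List them as in (\ref{staircase}). Then $i_k\geq k-1$ and $j_k\geq e_g+1-k$, so every monomial of length $e_g$ in $x_p,x_q$ divides an element of the layer and is standard.

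In particular, some element of the layer is divisible by $x_3^{e_g}x_4^t$. Its degree has a factorization of length at most $c$, hence $e_gn_3+tn_4\leq cn_4$, that is, $e_g(n_4-n_3)\geq n_4$. Setting $e=\min\{e_1,e_2\}$, we obtain
\begin{equation}\label{lower}
e(n_4-n_3)\geq n_4,
\end{equation}
and all monomials of length at most $e$ in $x_1,x_3$ or in $x_2,x_3$ are standard.

We claim that all monomials of length at most $e$ in $x_1,x_2,x_3$ are standard. Otherwise, let $u$ be a shortest one that is not, and let $u'$ be the standard factorization of $\deg u$. By minimality, $u$ and $u'$ are coprime. Since $u$ involves both $x_1$ and $x_2$, the monomial $u'$ involves only $x_3$ and $x_4$. Then $|u'|n_3\leq\deg u'=\deg u<|u|n_3$, which contradicts $u\prec u'$.

Elements of the same order are pairwise incongruent modulo $n_1$, so the claim gives
\[
\frac{e^2}{2}<\binom{e+2}{2}\leq\HF(e)\leq n_1.
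\]
Together with (\ref{lower}), this yields $n_4^2<2n_1(n_4-n_3)^2$, against the hypothesis.
\end{proof}

\begin{corollary}\label{shifted}
Let $0<r_1<r_2<r_3$ and $n>0$ be integers such that $M_n=\langle n,n+r_1,n+r_2,n+r_3\rangle$ is a numerical semigroup. The Hilbert function of $M_n$ is non-decreasing if $n\geq2(r_3-r_2)^2$. When $(r_3-r_2)^2\leq2r_3$, it is non-decreasing for every such $n$.
\end{corollary}

\begin{proof}
By Elias' theorem we may assume that $M_n$ has embedding dimension four. Since $(n+r_3)^2\geq n^2$ and $(n+r_3)^2\geq4nr_3$, each of the two hypotheses implies $(n+r_3)^2\geq2n(r_3-r_2)^2$. Thus Proposition \ref{gap} applies.
\end{proof}

\begin{example}\rm
In the family $M_n=\langle n,n+1,n+10,n+11\rangle$ we have $r_3-r_2=1$, so all members have non-decreasing Hilbert function. Their tangent cones are not always Cohen-Macaulay: in $M_7=\langle7,8,17,18\rangle$ the element $17$ has order $1$, while $17+7=3\cdot8$ has order $3$.
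\end{example}

\end{document}
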